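\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\IG}{IG}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rW}{\mathrm{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
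\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\tQ}{\widetilde{\mathcal{Q}}}

\begin{document}

\title{On exceptional extensions of tangent bundles\\ of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute all self-extensions of the tangent bundle on every flag variety of a simple group, and show that its universal extension by the structure sheaf is an exceptional bundle outside an explicit list of cases. In Picard rank one we determine the Lefschetz collection generated by this bundle and the structure sheaf. This proves, in all Dynkin types, four statements conjectured by Maxim Smirnov. For simply laced groups we extend the construction to all equivariant quotients of the tangent bundle.
\end{abstract}

\maketitle

\section{Introduction}
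\label{section:introduction}

Derived categories of flag varieties $\rG/\rP$ have been studied through exceptional collections ever since Beilinson \cite{Be} treated projective spaces and Kapranov \cite{Ka} treated Grassmannians and quadrics. Samokhin and van der Kallen \cite{SvdK} have now shown that every $\rG/\rP$ has a full exceptional collection. Their objects are produced by projection functors and are a priori complexes. Explicit exceptional vector bundles, and Lefschetz collections \cite{K07} made of them, are known mainly for classical groups \cite{KuPo,KS21} and for individual varieties of exceptional type \cite{FM,BKS,Sm}.

One of the bundles used by Smirnov \cite{Sm} on the adjoint Grassmannian of type $\rF_4$ makes sense on every flag variety: it is the extension of the tangent bundle by the structure sheaf. On the basis of computer experiments he predicted, for maximal $\rP$, when this bundle is exceptional and which Lefschetz collection it generates \cite[Observation~1.4]{Sm}. We prove these predictions, and answer the first question for arbitrary $\rP$. The statements need some notation.

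Let $\rG$ be a simple group with Lie algebra $\fg$, let $\rP$ be the parabolic subgroup given by a non-empty set $I$ of vertices of the Dynkin diagram, and put $X=\rG/\rP$. Vertices are numbered as in \cite{Bourbaki}, and the Picard rank of $X$ is $|I|$. We regard $\rC_2$ as $\rB_2$ and always assume
\begin{equation}\label{eq:standard}
 (\rG,I)\ \neq\ (\rB_n,\{n\}),\quad (\rC_n,\{1\}),\quad (\rG_2,\{1\}).
\end{equation}
No variety is lost, since these three are also flag varieties of types $\rD_{n+1}$, $\rA_{2n-1}$ and $\rB_3$. As $\Ext^\bullet(T_X,\cO)=\Bbbk^{|I|}[-1]$, we can form the universal extension
\begin{equation}\label{eq:extension}
 0\to\cO^{\oplus |I|}\to\tT_X\to T_X\to0 .
\end{equation}
For $|I|=1$ it is the Atiyah bundle of the ample generator $\cO(1)$ of the Picard group.

We call $X$ \textsf{special} if $(\rG,I)$ is in the following list:
\begin{equation}\label{eq:special}
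\begin{array}{ll}
 \rB_2\colon & \{1,2\};\\
 \rB_n,\ n\geq3\colon & \{n-1\},\ \{n-1,n\},\ \{1,n\};\\
 \rC_n,\ n\geq3\colon & \{2\},\ \{1,2\};\\
 \rF_4\colon & \{4\};\\
 \rG_2\colon & \{2\},\ \{1,2\}.
\end{array}
\end{equation}
For special $X$ let $M$ be the irreducible representation of $\rG$ whose highest weight is the highest short root. For all other $X$ put $M=0$.

\begin{theorem}\label{theorem:ext}
Let $X=\rG/\rP$ be a flag variety that is not a projective space. Then
\[
 \Ext^\bullet(\tT_X,\tT_X)=\Bbbk\oplus M[-1],
 \qquad
 \Ext^\bullet(T_X,T_X)=\Bbbk\oplus\big(\fg^{\oplus |I|}\oplus M\big)[-1],
\]
and the Yoneda map
\begin{equation}\label{eq:yoneda}
 \Hom(\cO,T_X)\otimes\Ext^1(T_X,\cO)\to\Ext^1(T_X,T_X)
\end{equation}
is injective with cokernel $M$. In particular, $\tT_X$ is exceptional if and only if $X$ is not special.
\end{theorem}

On $\bP^n$ the tangent bundle is itself exceptional, and $\tT_{\bP^n}=\cO(1)^{\oplus(n+1)}$ is not. In the next statement $\OG(k,N)$ and $\IG(k,2n)$ are the orthogonal and symplectic Grassmannians.

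\begin{theorem}\label{theorem:lefschetz}
Let $X$ be a flag variety of Picard rank one and index $r$ that is not a projective space, not a quadric, and not special. Put
\[
 s=\begin{cases}
 1 & \text{if } X=\OG(2,N) \text{ with } N\geq8, \text{ or } X=\IG(3,6),\\
 2 & \text{if } X=\Gr(3,6),\\
 3 & \text{if } X=\Gr(2,6),\\
 r & \text{otherwise.}
 \end{cases}
\]
Then
\begin{equation}\label{eq:collection}
 \cO,\ \tT_X,\ \cO(1),\ \tT_X(1),\ \dots,\ \cO(s-1),\ \tT_X(s-1),\ \cO(s),\ \dots,\ \cO(r-1)
\end{equation}
is a Lefschetz exceptional collection, and $s$ is the largest integer in $[1,r]$ with this property. On projective spaces, quadrics and special varieties no sequence \eqref{eq:collection} with $s\geq1$ is exceptional.
\end{theorem}

Thus the collection is rectangular apart from the listed cases. Comparing with the lists in \cite{Sm} gives the following.

\begin{corollary}
All four statements of \cite[Observation~1.4]{Sm} are true.
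\end{corollary}

The proof of Theorem \ref{theorem:ext} applies to many other bundles.

\begin{theorem}\label{theorem:quotients}
Let $\rG$ be simply laced and let $\cQ$ be a non-zero equivariant quotient of $T_X$. Then the universal extension of $\cQ$ by copies of $\cO$ is an exceptional bundle, unless $\rG$ has type $\rA_n$ and $\cQ$ is the pullback of $T_{\bP^n}$ along an equivariant projection $X\to\bP^n$.
\end{theorem}

On the full flag variety these quotients correspond to the non-zero ad-nilpotent ideals of a Borel subalgebra, which are counted in \cite{CP}. In type $\rE_8$, for instance, there are $25079$ of them.

\begin{remark}
Some parts of Theorem \ref{theorem:ext} were known. The tangent bundle is simple by \cite{AB,Bo}. The vanishing of $\Ext^{i}(T_X,T_X)$ for $i\geq2$ can be deduced from Broer's vanishing theorem \cite{Br}. Deformations of $T_X$ on Grassmannians are described in \cite{GLS}, and related computations on $\rG/\rB$ appear in \cite{VX}. The bundle $\tT_X$ is known to be exceptional on $\OG(2,8)$ and on the adjoint Grassmannian of type $\rF_4$ \cite{KS21,Sm}. The idea of making equivariant bundles exceptional by equivariant extensions goes back to \cite{KuPo}. Our proofs do not use these results and need no computer calculations.
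\end{remark}

\begin{remark}
The collections \eqref{eq:collection} are in general far from full. We do not settle the conjecture of \cite{KuPo} that every $\rG/\rP$ has a full exceptional collection of vector bundles.
\end{remark}

The argument has two steps. Both start by replacing one copy of $T_X$ with the kernel of the evaluation map $\fg\otimes\cO\to T_X$. This removes almost all cancellations from the Borel--Weil--Bott computation. In the first step we find, uniformly in the Dynkin type, the differences of two roots that can then contribute a non-trivial representation. The list \eqref{eq:special} turns out to be governed by a single root. In the second step we show that after a negative twist the relevant weights are, with few exceptions, too small to be regular.

Section \ref{section:preliminaries} fixes notation and contains the lemmas on roots. Theorems \ref{theorem:ext} and \ref{theorem:quotients} are proved in Section \ref{section:construction}, and Theorem \ref{theorem:lefschetz} in Section \ref{section:lefschetz}.

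\section{Preliminaries}
\label{section:preliminaries}

The base field $\Bbbk$ is algebraically closed and has characteristic zero. Except in Section \ref{subsection:exceptional}, $[a,b]$ denotes the set of integers from $a$ to $b$, which is empty if $a>b$.

\subsection{Generalities on equivariant vector bundles}

We take $\rG$ simply connected and choose a maximal torus and a Borel subgroup $\rB\subset\rP$ containing it. The roots of $\rB$ are declared negative. We write $\alpha_j$ for the simple roots, $s_j$ for the simple reflections, $\omega_j$ for the fundamental weights, $\rho$ for their sum, and $\rW$ for the Weyl group. We write $\lambda\geq\mu$ if $\lambda-\mu$ is a sum of positive roots, possibly empty. The invariant scalar product is normalised so that long roots have square $2$.

Equivariant bundles on $X$ correspond to representations of $\rP$, and by the weights of a bundle we mean the weights of its representation. The irreducible bundles $\cU^\lambda$ are indexed by the weights $\lambda$ that are dominant for the Levi subgroup $\rL\subset\rP$.

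A weight $\lambda$ is \textsf{singular} if $\lambda+\rho$ is orthogonal to a root. Otherwise $w(\lambda+\rho)=\nu+\rho$ for a unique $w\in\rW$ and a unique dominant weight $\nu$. We then say that $\lambda$ has \textsf{type} $(\nu,q)$, where $q$ is the length of $w$. Equivalently, $q$ is the number of positive roots that pair negatively with $\lambda+\rho$.

\begin{theorem}[Borel--Weil--Bott]
If $\lambda$ is singular, then $\cU^\lambda$ is acyclic. If $\lambda$ has type $(\nu,q)$, then $H^\bullet(X,\cU^\lambda)=V^\nu[-q]$, where $V^\nu$ is the irreducible representation of $\rG$ with highest weight $\nu$.
\end{theorem}

\begin{lemma}\label{lemma:weights}
Let $E$ be an equivariant bundle and $\nu$ a dominant weight. Let $m_q$ be the multiplicity of $V^\nu$ in $H^q(X,E)$, and let $n_q$ be the number of weights of $E$ of type $(\nu,q)$, counted with multiplicity. Then $m_q\leq n_q$ and $\sum(-1)^qm_q=\sum(-1)^qn_q$.
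\end{lemma}

\begin{proof}
The pullback of $E$ to $\rG/\rB$ has the same cohomology as $E$, and it is filtered by the line bundles attached to the weights of $E$. Apply the theorem to these line bundles.
\end{proof}

We also use the Casimir function $c(\lambda)=|\lambda+\rho|^2-|\rho|^2$. If $\lambda$ has type $(\nu,q)$, then
\begin{equation}\label{eq:casimir}
 c(\lambda)=c(\nu)=|\nu|^2+2(\rho,\nu)\geq0 .
\end{equation}
For a root $\beta$ we have
\begin{equation}\label{eq:casimir-root}
 c(\beta)=|\beta|^2\big(1+\langle\rho,\beta^\vee\rangle\big).
\end{equation}

\subsection{Specifics of the non-simply laced case}

Let $\theta$ be the highest root. If there are two root lengths, let $\theta_s$ be the highest short root, and define a long root $\eta$ and a vertex $j_0$ by the following table. The coordinates are those of \cite{Bourbaki}.
\[
\begin{array}{c|c|c|c}
 \rG & \theta_s & \eta & j_0\\ \hline
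 \rB_n & e_1 & e_1-e_n=\alpha_1+\dots+\alpha_{n-1} & n\\
 \rC_n & e_1+e_2 & 2e_2=2\alpha_2+\dots+2\alpha_{n-1}+\alpha_n & 1\\
 \rF_4 & e_1 & e_1-e_4=\alpha_1+2\alpha_2+2\alpha_3+2\alpha_4 & 3\\
 \rG_2 & 2\alpha_1+\alpha_2 & \alpha_2 & 1
\end{array}
\]
In each row $\eta+\rho=s_{j_0}(\theta_s+\rho)$ and $\theta\geq\theta_s\geq\eta$. For simply laced groups all clauses below that mention $\theta_s$ or $\eta$ are to be omitted.

The weights of $T_X$ are the positive roots that involve some $\alpha_k$ with $k\in I$. The table shows that \eqref{eq:standard} says exactly that $\eta$ is a weight of $T_X$.

\subsection{Cohomology computations}

The first two lemmas are standard, compare \cite{De}. We include the short proofs. Recall that the weights of $\fg$ are the roots and $0$.

\begin{lemma}\label{lemma:straighten}
Let $\mu$ be a dominant weight and $\beta$ a weight of $\fg$. The dominant element of the orbit $\rW(\mu+\beta)$ has the form $\mu+\beta'$, where $\beta'$ is a weight of $\fg$. Moreover, either $|\beta'|<|\beta|$, or $\beta'=w\beta$ for some $w\in\rW$ fixing $\mu$.
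\end{lemma}

\begin{proof}
Suppose that $\langle\mu+\beta,\alpha_j^\vee\rangle=-m<0$. Then $s_j(\mu+\beta)=\mu+\beta+m\alpha_j$ and $m\leq-\langle\beta,\alpha_j^\vee\rangle$. So $\beta+m\alpha_j$ lies on the $\alpha_j$-string from $\beta$ to $s_j\beta$ and is a weight of $\fg$. It is shorter than $\beta$ unless it equals $s_j\beta$, and this happens only if $s_j\mu=\mu$. Finitely many such steps lead to the dominant element of the orbit.
\end{proof}

\begin{lemma}\label{lemma:roots}
The non-singular roots are $-\alpha_j$, $\theta$, $\theta_s$ and $\eta$. Their types are $(0,1)$, $(\theta,0)$, $(\theta_s,0)$ and $(\theta_s,1)$ respectively.
\end{lemma}

\begin{proof}
The listed roots have the stated types. Conversely, let $\beta$ be a non-dominant root of type $(\nu,q)$. Lemma \ref{lemma:straighten} with $\mu=\rho$ shows that $\nu$ is a dominant weight of $\fg$ shorter than $\beta$. If $\nu=0$, then $\langle\rho,\beta^\vee\rangle=-1$ by \eqref{eq:casimir} and \eqref{eq:casimir-root}, so $-\beta$ is simple.

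Otherwise $\nu=\theta_s$ and $\beta$ is long. The same formulas give $\langle\rho,\beta^\vee\rangle=n-1,\ n-1,\ 5,\ 1$ in types $\rB_n$, $\rC_n$, $\rF_4$, $\rG_2$. The long roots with this property are $\eta$ and, in type $\rB_n$, the roots $e_a+e_b$ with $2\leq a<b$ and $a+b=n+2$. The latter pair to $-1$ with $\alpha_{a-1}^\vee$, so they are singular.
\end{proof}

The next lemma is the main combinatorial input.

\begin{lemma}\label{lemma:differences}
Let $\gamma$ be a positive root and $\delta$ a weight of $\fg$. Suppose that $\delta-\gamma$ has type $(\nu,q)$ with $\nu\neq0$.
\begin{enumerate}
\item If $\gamma=\alpha_k$ is simple, then $\delta=s_k\beta$ with $\beta\in\{\theta,\theta_s,\eta\}$.
\item If $\gamma$ is not simple, then $\rG$ is not simply laced and $\delta\geq\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Lemma \ref{lemma:roots}, because $s_k(\delta-\alpha_k+\rho)=s_k\delta+\rho$.

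For part (2) assume first that $\rG$ is not of type $\rG_2$. If $\rho-\gamma$ is dominant, put $\gamma'=\gamma$ and $\delta'=\delta$. If not, then $\langle\gamma,\alpha_i^\vee\rangle=2$ for some $i$, with $\gamma$ long and $\alpha_i$ short. In this case put $\gamma'=\gamma-\alpha_i$ and $\delta'=s_i\delta$, so that
\[
 s_i(\rho-\gamma+\delta)=\rho-\gamma'+\delta'.
\]
The root $\gamma'$ is short and orthogonal to $\alpha_i$. It is not simple, as $\gamma'-\alpha_i=s_i\gamma$ is a positive root. A short root pairs to at most $1$ with every coroot other than its own, so $\rho-\gamma'$ is dominant.

In both cases Lemma \ref{lemma:straighten} applies with $\mu=\rho-\gamma'$ and $\beta=\delta'$. It shows that $\beta'=\gamma'+\nu$ is a weight of $\fg$. We have
\[
 |\beta'|^2=|\gamma'|^2+2(\gamma',\nu)+|\nu|^2\geq|\gamma'|^2+|\nu|^2,
\]
and the non-zero element $\nu$ of the root lattice is at least as long as a short root. This is impossible if $\rG$ is simply laced. Otherwise it forces $\beta'$ to be long, $\gamma'$ to be short, and $\nu=\theta_s$. As $\beta'$ is long, $\delta'$ is conjugate to $\beta'$ under the stabiliser of $\rho-\gamma'$.

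In type $\rC_n$ the only positive short root whose sum with $\theta_s$ is a long root is $e_1-e_2$. It is simple, so this type does not occur. In types $\rB_n$ and $\rF_4$, where we put $n=4$ in the second case, we get $\gamma'=e_j$ with $2\leq j\leq n-1$. The stabiliser of $\rho-e_j$ is generated by the reflection in $e_j-e_{j+1}$. Hence $\delta'$ is $e_1+e_j$ or $e_1+e_{j+1}$. The only short simple root orthogonal to $e_j$ is $e_n$. Therefore $\delta$ is either $e_1+e_m$ for some $m$ or $e_1-e_n$, and $\delta\geq\eta$.

In type $\rG_2$, suppose that $\delta\not\geq\eta=\alpha_2$. Then $\delta$ is $\alpha_1$, zero, or a negative root. By \eqref{eq:casimir-root} the values of $c(-\gamma)$ for the four non-simple positive roots are $-2,-\frac83,-2,-4$. If $\delta$ is zero or negative, then $c(\delta)\leq0$ and $|(\gamma,\delta)|\leq2$. If $\delta=\alpha_1$, then $c(\delta)=\frac43$ and $|(\gamma,\delta)|\leq1$. In either case
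\[
 c(\delta-\gamma)=c(\delta)+c(-\gamma)-2(\gamma,\delta)\leq2 .
\]
This contradicts \eqref{eq:casimir}, since $c(\nu)\geq c(\theta_s)=4$.
\end{proof}

\section{Construction of the exceptional bundles}
\label{section:construction}

Let $\cQ$ be a non-zero equivariant quotient of $T_X$, and let $\Psi$ be its set of weights. If $\rG$ is not simply laced, we assume that $\eta\in\Psi$. By \eqref{eq:standard} this holds for $\cQ=T_X$. Define $\cH$ by the exact sequence
\begin{equation}\label{eq:H}
 0\to\cH\to\fg\otimes\cO\to\cQ\to0 .
\end{equation}
The weights of $\cH$ are the weights of $\fg$ outside $\Psi$.

The set $\Psi$ consists of positive roots, and for any root $\beta$ we have
\begin{equation}\label{eq:upper}
 \gamma\in\Psi \ \text{ and }\ \beta\geq\gamma\quad\Longrightarrow\quad\beta\in\Psi .
\end{equation}
Indeed, two comparable positive roots are joined by a chain of roots whose successive differences are simple, and the fibre of $\cH$ is stable under the negative simple root vectors. In particular $\theta,\theta_s\in\Psi$.

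Put $J=\{k\mid\alpha_k\in\Psi\}$. Lemmas \ref{lemma:weights} and \ref{lemma:roots} give $H^\bullet(X,\cQ^\vee)=\Bbbk^{|J|}[-1]$, with trivial action of $\rG$. So the universal extension
\begin{equation}\label{eq:Qtilde}
 0\to\cO^{\oplus|J|}\to\tQ\to\cQ\to0
\end{equation}
is equivariant and satisfies $\Ext^\bullet(\tQ,\cO)=0$. For $\cQ=T_X$ it is \eqref{eq:extension}.

\begin{lemma}\label{lemma:reduction}
The following statements hold.
\begin{enumerate}
\item The bundle $\cH$ is acyclic, and $H^\bullet(X,\cQ)=\fg$.
\item There are isomorphisms of representations
\[
 \Ext^q(\tQ,\tQ)\cong\Ext^q(\tQ,\cQ)\cong H^{q+1}(X,\cQ^\vee\otimes\cH).
\]
\item We have $\Ext^\bullet(\tQ,\tQ)^{\rG}=\Bbbk$, placed in degree zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The roots $\theta,\theta_s,\eta$ are not weights of $\cH$. By Lemmas \ref{lemma:weights} and \ref{lemma:roots}, the group $\rG$ acts trivially on $H^\bullet(X,\cH)$, while $H^\bullet(X,\cQ)^{\rG}=0$. As $\fg^{\rG}=0$, the claim follows from \eqref{eq:H}.

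(2) Apply $\Ext^\bullet(\tQ,-)$ to \eqref{eq:Qtilde} and \eqref{eq:H}. Since $\Ext^\bullet(\tQ,\cO)=0$, we get
\[
 \Ext^q(\tQ,\tQ)\cong\Ext^q(\tQ,\cQ)\cong\Ext^{q+1}(\tQ,\cH).
\]
By (1) and \eqref{eq:Qtilde}, the last group is $\Ext^{q+1}(\cQ,\cH)$.

(3) The weights of $\cH^\vee\otimes\cQ$ are $\gamma-\delta$ with $\gamma\in\Psi$ and $\delta\notin\Psi$. A weight of type $(0,q)$ has the form $w\rho-\rho\leq0$, and $\gamma\leq\delta$ is excluded by \eqref{eq:upper}. Hence $\Ext^\bullet(\cH,\cQ)^{\rG}=0$. Using (1), (2) and the two exact sequences, we obtain
\[
 \Ext^\bullet(\tQ,\tQ)^{\rG}=\Ext^\bullet(\cQ,\cQ)^{\rG}=\Ext^\bullet(\fg\otimes\cO,\cQ)^{\rG}=(\fg^\vee\otimes\fg)^{\rG}=\Bbbk. \qedhere
\]
\end{proof}

It remains to find the non-trivial representations. Call a pair $(k,\beta)$ \textsf{critical} if
\[
 k\in J,\qquad \beta\in\{\theta,\theta_s,\eta\},\qquad s_k\beta\notin\Psi .
\]

\begin{proposition}\label{proposition:critical}
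If there are no critical pairs, then $\tQ$ is exceptional. If there is exactly one, and it has the form $(k,\eta)$, then $\Ext^\bullet(\tQ,\tQ)=\Bbbk\oplus V^{\theta_s}[-1]$.
\end{proposition}

\begin{proof}
The weights of $\cQ^\vee\otimes\cH$ are $\delta-\gamma$ with $\gamma\in\Psi$ and $\delta\notin\Psi$. Suppose that such a weight has type $(\nu,q)$ with $\nu\neq0$. Case (2) of Lemma \ref{lemma:differences} is excluded by \eqref{eq:upper}, because $\eta\in\Psi$. So $\gamma=\alpha_k$ and $\delta=s_k\beta$ for a critical pair $(k,\beta)$. Together with Lemmas \ref{lemma:weights} and \ref{lemma:reduction}, this proves the first claim.

If $(k,\eta)$ is critical, then $\langle\eta,\alpha_k^\vee\rangle>0$ by \eqref{eq:upper}. As $s_k\eta-\alpha_k+\rho=s_k(\eta+\rho)$ and $\eta$ has type $(\theta_s,1)$, the weight $s_k\eta-\alpha_k$ has type $(\theta_s,2)$. The second claim now follows from the same two lemmas.
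\end{proof}

For a critical pair $(k,\beta)$, the coefficient of $\alpha_k$ in $s_k\beta$ is not positive and $\langle\beta,\alpha_k^\vee\rangle>0$, again by \eqref{eq:upper}. Inspecting the roots $\theta,\theta_s,\eta$, we find that the pairs with these two properties are the following.
\begin{equation}\label{eq:critical}
\begin{array}{c|l|l}
 \beta & (\rG,k) & \text{vertices other than $k$ absent from } \beta\\ \hline
 \theta & (\rA_n,1),\ (\rA_n,n),\ (\rC_n,1),\ (\rB_2,2) & \text{none}\\
 \theta_s & (\rB_n,1) & \text{none}\\
 \eta & (\rB_n,1),\ (\rB_n,n-1) & n\\
 \eta & (\rC_n,2),\ (\rG_2,2) & 1\\
 \eta & (\rF_4,4) & \text{none}
\end{array}
\end{equation}

\begin{proof}[Proof of Theorem \ref{theorem:quotients}]
By Proposition \ref{proposition:critical} we may assume that a critical pair exists. By \eqref{eq:critical} the type is $\rA_n$, and up to symmetry the pair is $(1,\theta)$. Every positive root that does not involve $\alpha_1$ is $\leq s_1\theta$, so it is not in $\Psi$. Thus $\Psi$ consists of the positive roots involving $\alpha_1$, and $\cQ$ is the pullback of $T_{\bP^n}$.
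\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:ext}]
Take $\cQ=T_X$, so that $J=I$. The reflection $s_k$ changes only the coefficient of $\alpha_k$. Hence a pair in \eqref{eq:critical} is critical if and only if $k\in I$ and all other elements of $I$ appear in the last column.

The first row gives only projective spaces. The case $(\rB_n,\{1\})$ is an odd-dimensional quadric. The remaining cases are exactly those of \eqref{eq:special}, and each of them has a single critical pair, of the form $(k,\eta)$. So Proposition \ref{proposition:critical} gives the formula for $\Ext^\bullet(\tT_X,\tT_X)$ unless $X$ is an odd-dimensional quadric.

On a quadric $X\subset\bP(V)$ of dimension at least $3$, let $K$ be the kernel of the evaluation map $V\otimes\cO(1)\to\cO(2)$. Up to a shift it is the left mutation of $\cO(2)$ through $\cO(1)$, so it is exceptional. It is an extension of $T_X$ by $\cO$, and the extension is non-split because $K$ is indecomposable. Thus $\tT_X=K$ is exceptional, and we have an exact sequence
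\begin{equation}\label{eq:quadric}
 0\to\tT_X\to V\otimes\cO(1)\to\cO(2)\to0 .
\end{equation}

Finally, apply $\Ext^\bullet(-,T_X)$ to \eqref{eq:extension}. By Lemma \ref{lemma:reduction} we get $\Ext^q(T_X,T_X)=0$ for $q\geq2$ and an exact sequence
\[
 0\to\Hom(T_X,T_X)\to\Bbbk\to\fg^{\oplus|I|}\to\Ext^1(T_X,T_X)\to M\to0,
\]
whose connecting map is \eqref{eq:yoneda}. As $\Hom(T_X,T_X)\neq0$, the remaining claims follow.
\end{proof}

\section{Proof of the Lefschetz property}
\label{section:lefschetz}

In this section $I=\{k\}$ and $\omega=\omega_k$, so that $\cU^\lambda(t)=\cU^{\lambda+t\omega}$. The \textsf{degree} of a root is its coefficient at $\alpha_k$.

We first settle the last sentence of Theorem \ref{theorem:lefschetz}. On projective spaces and special varieties $\tT_X$ is not exceptional. On a quadric of dimension at least $3$ we have $r\geq3$, and \eqref{eq:quadric} gives $\Ext^1(\cO(2),\tT_X)\neq0$. From now on $X$ is none of these. The remaining varieties are treated in Sections \ref{subsection:cominuscule}--\ref{subsection:exceptional}.

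\subsection{Some reductions}

\begin{lemma}\label{lemma:lefschetz}
Assume that $\Omega_X(-i)$ is acyclic for $1\leq i\leq r-1$, and let $s\in[1,r]$. Then \eqref{eq:collection} is exceptional if and only if $\Omega_X\otimes T_X(-i)$ is acyclic for $0<i<s$.
\end{lemma}

\begin{proof}
For $1\leq i\leq r-1$ the bundle $\cO(-i)$ is acyclic by Kodaira vanishing, and $T_X(-i)$ is acyclic by Serre duality. Hence $\tT_X(-i)$ and $\tT_X^\vee(-i)$ are acyclic in this range, and $\tT_X^\vee$ is acyclic by construction. This gives all semiorthogonality conditions that involve a line bundle. The bundle $\tT_X^\vee\otimes\tT_X$ is filtered by $\cO$, $T_X$, $\Omega_X$ and $\Omega_X\otimes T_X$. Therefore
\[
 \Ext^\bullet(\tT_X(i),\tT_X)=H^\bullet(X,\Omega_X\otimes T_X(-i))\qquad\text{for }1\leq i\leq r-1 .
\]
It remains to recall that $\tT_X$ is exceptional by Theorem \ref{theorem:ext}.
\end{proof}

Let $\cP$ be the kernel of $\fg\otimes\cO\to T_X$. Let $\Sigma$ be the set of $\rL$-dominant weights
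\begin{equation}\label{eq:Sigma}
 \lambda=-\gamma-\delta,
\end{equation}
where $\gamma$ is zero or a root of positive degree, and $\delta$ is zero or a root of non-negative degree. The highest weights of all composition factors of $\cP$ and of $\Omega_X\otimes\cP$ lie in $\Sigma$.

\begin{lemma}\label{lemma:Sigma}
Assume that all composition factors of $\cP(-i)$ are acyclic for $1\leq i\leq r/2$. Then the assumption of Lemma \ref{lemma:lefschetz} holds, and
\begin{equation}\label{eq:shift}
 H^q(X,\Omega_X\otimes T_X(-i))=H^{q+1}(X,\Omega_X\otimes\cP(-i))\qquad\text{for }1\leq i\leq r-1 .
\end{equation}
In particular, if $\lambda-i\omega$ is singular for all $\lambda\in\Sigma$ and $1\leq i\leq r/2$, then \eqref{eq:collection} is exceptional with $s=r$.
\end{lemma}

\begin{proof}
The bundle $\Omega_X$ is an equivariant subbundle of $\cP$. So for $1\leq i\leq r/2$ both $\Omega_X(-i)$ and $T_X(-i)$ are acyclic. By Serre duality $\Omega_X(-i)$ is then acyclic for $1\leq i\leq r-1$, and \eqref{eq:shift} follows from the definition of $\cP$. For the last claim, note that Serre duality exchanges the twists of $\Omega_X\otimes T_X$ by $-i$ and by $i-r$.
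\end{proof}

\subsection{Cominuscule varieties of classical groups}
\label{subsection:cominuscule}

Here $T_X$ is irreducible, and we check the conditions of Lemma \ref{lemma:lefschetz} directly. Throughout, $1\leq i\leq r-1$.

\begin{lemma}
Theorem \ref{theorem:lefschetz} holds for $\Gr(k,n)$.
\end{lemma}

\begin{proof}
Put $m=n-k$. We may assume $2\leq k\leq m$ and $m\geq3$. We have $r=n$, $\Omega_X=\cU^{e_{k+1}-e_k}$, and
\[
 \Omega_X\otimes T_X=(\cO\oplus\cU^{e_1-e_k})\otimes(\cO\oplus\cU^{e_{k+1}-e_n}).
\]
Take $\rho=(n,\dots,1)$ and put $t=m-i\in[1-k,m-1]$. The bundle $\cU^\lambda(-i)$ is acyclic if and only if the first $k$ entries of $\lambda-i\omega+\rho$ and the last $m$ entries have a common value.

For $\Omega_X$ the two sets of entries are $\{t\}\cup[t+2,t+k]$ and $[1,m-1]\cup\{m+1\}$. If they are disjoint, then $t\leq0$ and $t+k\geq m$, so $t=0$ and $k=m$. But then both contain $2$.

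For the summands of $\Omega_X\otimes T_X$ the first set is $A$ or $A'$, and the second is $B$ or $B'$, where
\begin{align*}
 A&=[t+1,t+k], & A'&=\{t\}\cup[t+2,t+k-1]\cup\{t+k+1\},\\
 B&=[1,m], & B'&=\{0\}\cup[2,m-1]\cup\{m+1\}.
\end{align*}
The set $A$ meets $B$. It therefore contains two consecutive elements of $[0,m+1]$, and so it meets $B'$. If $A'\cap B=\emptyset$, then $t\leq0$ and $t+k\geq m$, and as before $2\in A'\cap B$, a contradiction.

Suppose that $A'\cap B'=\emptyset$. Then $t=1$ or $t\leq-1$, and $t+k+1$ equals $m$ or is at least $m+2$. If $t\leq-1$, then $t=-1$ and $k=m$, and $[1,m-2]\cap B'=\emptyset$ gives $m=3$. If $t=1$ and $k=2$, then $m=4$. If $t=1$ and $k\geq3$, then $3\notin B'$, so $k=m=3$. In these three cases the sets are indeed disjoint. They are $\Gr(2,6)$ with $i=3$, and $\Gr(3,6)$ with $i=2,4$.
\end{proof}

\begin{lemma}
Theorem \ref{theorem:lefschetz} holds for $\IG(n,2n)$ with $n\geq3$.
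\end{lemma}

\begin{proof}
We have $r=n+1$, $\Omega_X=\cU^{-2e_n}$ and $\Omega_X\otimes T_X=\cO\oplus\cU^{e_1-e_n}\oplus\cU^{2e_1-2e_n}$. For $\lambda=ae_1-be_n$ with $(a,b)=(0,2),(1,1),(2,2)$ we get
\[
 \lambda-i\omega+\rho=(n+a-i,\ n-1-i,\ \dots,\ 2-i,\ 1-b-i).
\]
If $2\leq i\leq n-1$, one of the entries is zero. If $i=1$, the absolute values are non-zero and distinct exactly when $b\geq n-1$ and $b\neq n-1+a$. If $i=n$, the same holds with $a$ and $b$ exchanged. So the only non-acyclic bundles occur for $n=3$, $(a,b)=(2,2)$ and $i=1,3$.
\end{proof}

\begin{lemma}
Theorem \ref{theorem:lefschetz} holds for the spinor variety of type $\rD_n$ with $n\geq5$.
\end{lemma}

\begin{proof}
We have $r=2n-2$, $\omega=\frac12(1,\dots,1)$, $\Omega_X=\cU^{-e_{n-1}-e_n}$ and
\[
 \Omega_X\otimes T_X=\cO\oplus\cU^{e_1-e_n}\oplus\cU^{e_1+e_2-e_{n-1}-e_n}.
\]
The weight $\lambda-i\omega$ is singular if $i$ is a sum of two distinct entries of $\lambda+\rho$. For the three non-zero weights $\lambda$ we list the entries and some of these sums.
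\[
\begin{array}{l|l}
 \text{entries of }\lambda+\rho & \text{sums}\\ \hline
 \{-1,0\}\cup[2,n-1] & [1,n-1]\cup[5,2n-3]\\
 \{-1\}\cup[1,n-2]\cup\{n\} & [0,n-3]\cup[3,2n-5]\cup[n+1,2n-2]\\
 \{-1,0\}\cup[2,n-3]\cup\{n-1,n\} & [1,n-3]\cup[n-2,n]\cup[n+1,2n-3]
\end{array}
\]
As $n\geq5$, the sums in each row cover $[1,2n-3]$.
\end{proof}

\subsection{Other isotropic Grassmannians}
\label{subsection:isotropic}

Now $\omega=e_1+\dots+e_k$. The coordinates of $\rho$ satisfy $\rho_j=\rho_1-j+1$ and $r=\rho_1+\rho_k$. Fix $\lambda=-\gamma-\delta\in\Sigma$ and $1\leq i\leq r/2$, and put $\mu=\lambda-i\omega+\rho$. Since $\lambda$ is $\rL$-dominant, we have $\mu_1>\dots>\mu_k$ and $\mu_{k+1}\geq|\mu_j|$ for $j>k$. The extreme entries are
\begin{equation}\label{eq:extreme}
 \mu_1=\rho_1-i+\lambda_1,\qquad -\mu_k=\rho_1-(r-i)-\lambda_k,\qquad \mu_{k+1}=\rho_1-k+\lambda_{k+1}.
\end{equation}
If $\lambda-i\omega$ is non-singular, then the $|\mu_j|$ are distinct elements of $\rho_n+\mathbb{Z}_{\geq0}$. Consequently
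\begin{equation}\label{eq:large}
 \text{one of the $|\mu_j|$ is at least $\rho_1$, and another is at least $\rho_1-1$.}
\end{equation}
We always have $\lambda_1\leq1$. If $\lambda_1=1$, then $\delta=e_p-e_1$ with $2\leq p\leq k$, and hence $\lambda_2\leq0$ and $\lambda_{k+1}\leq1$.

\begin{lemma}
Theorem \ref{theorem:lefschetz} holds for $\OG(k,N)$, where $N\in\{2n,2n+1\}$ and $2\leq k\leq n-2$.
\end{lemma}

\begin{proof}
Here $r=N-k-1\geq5$, so $r-i\geq3$, and $|\lambda_j|\leq2$ for all $j$. Suppose that $\lambda-i\omega$ is non-singular. By \eqref{eq:extreme} we have $-\mu_k<\rho_1$, so \eqref{eq:large} leaves two cases.

\emph{Case $\mu_1\geq\rho_1$.} Then $i=1$ and $\lambda_1=1$. Both $\mu_2$ and $-\mu_k$ are at most $\rho_1-2$, so $\mu_{k+1}\geq\rho_1-1$. This forces $k=2$ and $\lambda=e_1-2e_2+e_3$.

\emph{Case $\mu_{k+1}\geq\rho_1$.} Then $k=2$ and $\lambda_3=2$.

For $k\geq3$ we conclude by Lemma \ref{lemma:Sigma}. Let $k=2$. In both cases $\lambda$ has a coordinate $\pm2$, so it is not a weight of $\cP$. Hence the assumption of Lemma \ref{lemma:Sigma} holds, and it remains to show that $\Omega_X\otimes\cP(-1)$ is not acyclic. Put $x=\rho_4$. The weights in the two cases give the following for $i=1$.
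\[
\begin{array}{l|l|l}
 \lambda & (\mu_1,\mu_2,\mu_3,\mu_4) & \lambda-\omega\\ \hline
 -e_1-e_2+2e_3 & (x+1,x,x+3,x) & \text{singular}\\
 -e_2+2e_3 & (x+2,x,x+3,x) & \text{singular}\\
 -e_2+2e_3+e_4 & (x+2,x,x+3,x+1) & \text{type }(0,3)\\
 -e_2+2e_3-e_4\ \ (N=8) & (2,0,3,-1) & \text{type }(0,3)\\
 e_1-2e_2+e_3 & (x+3,x-1,x+2,x) & \text{type $(0,3)$ if }N=8\\
 -2e_2+2e_3 & (x+2,x-1,x+3,x) & \text{type $(0,4)$ if }N=8
\end{array}
\]
The last two weights are singular for $N\geq9$, because $x-1=-\mu_4$ if $N=9$ and $x-1=\mu_5$ if $N\geq10$. In each of the last four rows, $\lambda$ has a unique expression \eqref{eq:Sigma}, in which $-\gamma$ and $-\delta$ are highest weights of composition factors of $\Omega_X$ and $\cP$. So $\cU^\lambda$ occurs exactly once in $\Omega_X\otimes\cP$. The Euler characteristic of $\Omega_X\otimes\cP(-1)$ is therefore $-1$ for $N\geq9$ and $-2$ for $N=8$.
\end{proof}

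\begin{lemma}
Theorem \ref{theorem:lefschetz} holds for $\IG(k,2n)$ with $3\leq k\leq n-1$.
\end{lemma}

\begin{proof}
Here $\rho_1=n$ and $r=2n-k+1\geq6$. We have $\lambda_k\geq-4$ and $\lambda_{k+1}\leq3$. By Lemma \ref{lemma:Sigma} it suffices to show that $\lambda-i\omega$ is singular. Suppose that it is not. By \eqref{eq:extreme} and \eqref{eq:large} there are three cases.

\emph{Case $\mu_1\geq n$.} Then $i=1$, $\lambda_1=1$ and $\lambda_k\geq-3$. So $\mu_2$, $-\mu_k$ and $\mu_{k+1}$ are all at most $n-2$, contrary to \eqref{eq:large}.

\emph{Case $\mu_{k+1}\geq n$.} Then $k=3$, $\lambda=-e_3+3e_4$, and
\[
 \mu=(n-i,\ n-1-i,\ n-3-i,\ n,\ \rho_5,\dots,\rho_n).
\]
As $i\leq n-1$, we have $-\mu_3\leq2<n-1$, so \eqref{eq:large} forces $i=1$. Then $\mu_3=n-4$ is zero or equals $\mu_5$, a contradiction.

\emph{Case $-\mu_k\geq n$.} Then $-\lambda_k\geq r-i\geq3$. If $\lambda_k=-4$, then $\lambda=-4e_k$ and $i\geq r-4\geq2$. The entries $\mu_1,\dots,\mu_{k-1}$ fill the interval $[n-k+2-i,n-i]$. Since $n-i\geq n-r/2\geq1$, this interval meets $[1,n-k]=\{\mu_{k+1},\dots,\mu_n\}$, a contradiction.

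If $\lambda_k=-3$, then $r=6$, $i=3$ and $(n,k)=(4,3)$. The weight $\lambda+3e_3$ is $e_1$, $-e_2$ or $e_4$. Accordingly $\mu$ is $(2,0,-4,1)$, $(1,-1,-4,1)$ or $(1,0,-4,2)$, and each of these is orthogonal to a root.
\end{proof}

\subsection{Exceptional groups}
\label{subsection:exceptional}

The remaining cases are the vertices $1,2,3$ of $\rF_4$ and all vertices of $\rE_6$, $\rE_7$, $\rE_8$. Put $h=(\rho,\theta)$, and let $h_\rL$ be the maximum of $(\rho,\beta)$ over the roots $\beta$ of $\rL$. Let $\rho_\rL$ be half the sum of the positive roots of $\rL$. Then $\rho=\rho_\rL+\frac r2\omega$ and $2(\rho,\omega)=r|\omega|^2$. The tables of \cite{Bourbaki} give the following triples $(r,|\omega|^2,h_\rL)$.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|c|c}
 k & \rF_4\ (h=8) & \rE_6\ (h=11) & \rE_7\ (h=17) & \rE_8\ (h=29)\\ \hline
 1 & (8,2,3) & (12,\frac43,7) & (17,2,9) & (23,4,11)\\
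 2 & (5,6,1) & (11,2,5) & (14,\frac72,6) & (17,8,7)\\
 3 & (7,3,2) & (9,\frac{10}3,4) & (11,6,5) & (13,14,6)\\
 4 & & (7,6,2) & (8,12,3) & (9,30,4)\\
 5 & & (9,\frac{10}3,4) & (10,\frac{15}2,4) & (11,20,4)\\
 6 & & (12,\frac43,7) & (13,4,7) & (14,12,7)\\
 7 & & & (18,\frac32,11) & (19,6,11)\\
 8 & & & & (29,2,17)
\end{array}
\]
In view of Lemma \ref{lemma:Sigma}, the next proposition completes the proof of Theorem \ref{theorem:lefschetz}.

\begin{proposition}
In all cases of the table, $\lambda-i\omega$ is singular for $\lambda\in\Sigma$ and $1\leq i\leq r/2$.
\end{proposition}

\begin{proof}
Write $\lambda=-\gamma-\delta$ as in \eqref{eq:Sigma}. Consider the convex function of a real variable
\[
 f(t)=c(\lambda-t\omega)=|\lambda|^2+2(\lambda,\rho-t\omega)-t(r-t)|\omega|^2 .
\]
By \eqref{eq:casimir}, the weight $\lambda-i\omega$ is singular whenever $f(i)<0$. We estimate $f$ at the two ends of the range.

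\emph{The value at $r/2$.} Let $w_0^\rL$ be the longest element of the Weyl group of $\rL$. If $\beta$ is a root of positive degree, then so is $w_0^\rL\beta$, and
\[
 2|(\beta,\rho_\rL)|=|(\beta,\rho)-(w_0^\rL\beta,\rho)|<h .
\]
If $\beta$ has degree zero, then $|(\beta,\rho_\rL)|\leq h_\rL$. As $|\lambda|^2\leq8$, we get
\[
 f(r/2)<8+h+\max(h,2h_\rL)-\tfrac14r^2|\omega|^2 .
\]
In types $\rF_4,\rE_6,\rE_7,\rE_8$ the sum of the first three terms is at most $24,33,47,71$, while $\frac14r^2|\omega|^2$ is at least $32,48,121,420$. So $f(r/2)<0$.

\emph{The value at $1$.} The weight $\rho-\omega$ is dominant. If $\delta$ is zero or positive, then $(\lambda,\rho-\omega)\leq0$ and $|\lambda|^2\leq8$. Otherwise $-\delta$ is a positive root of $\rL$. Then $(\lambda,\rho-\omega)\leq h_\rL$, and $|\lambda|^2\leq6$ because $\gamma\neq\delta$. As $h_\rL\geq1$, in both cases
\begin{equation}\label{eq:f1}
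 f(1)\leq6+2h_\rL-(r-1)|\omega|^2 .
\end{equation}
The right side is negative for every entry of the table except $(\rE_6,1)$, $(\rE_6,6)$ and $(\rE_7,7)$. Outside these three cases the claim follows by convexity.

\emph{The three remaining cases.} Here all roots have degree at most $1$. The case distinction used for \eqref{eq:f1} now gives
\[
 f(2)\leq8+2h_\rL-2(r-2)|\omega|^2<0,
\]
so convexity settles $2\leq i\leq r/2$. Suppose that $\lambda-\omega$ has type $(\nu,q)$. The weight $\omega$ is not in the root lattice, so $\nu\neq0$. Then \eqref{eq:casimir} and the table give $f(1)>\min_j2(\rho,\omega_j)\geq16$. This contradicts \eqref{eq:f1}, which gives $f(1)\leq\frac{16}3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} H.~Azad and I.~Biswas, \emph{A note on the tangent bundle of $G/P$}, Proc. Indian Acad. Sci. Math. Sci. \textbf{120} (2010), 69--71.

\bibitem{Be} A.~A.~Beilinson, \emph{Coherent sheaves on $\mathbf{P}^n$ and problems in linear algebra}, Funktsional. Anal. i Prilozhen. \textbf{12} (1978), no.~3, 68--69.

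\bibitem{BKS} P.~Belmans, A.~Kuznetsov and M.~Smirnov, \emph{Derived categories of the Cayley plane and the coadjoint Grassmannian of type F}, Transformation Groups (2021), arXiv:2005.01989.

\bibitem{Bo} A.~Boralevi, \emph{On simplicity and stability of tangent bundles of rational homogeneous varieties}, arXiv:0901.2350.

\bibitem{Bourbaki} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, Paris, 1968.

\bibitem{Br} A.~Broer, \emph{A vanishing theorem for Dolbeault cohomology of homogeneous vector bundles}, J. Reine Angew. Math. \textbf{493} (1997), 153--169.

\bibitem{CP} P.~Cellini and P.~Papi, \emph{ad-nilpotent ideals of a Borel subalgebra II}, J. Algebra \textbf{258} (2002), 112--121.

\bibitem{De} M.~Demazure, \emph{Automorphismes et d\'eformations des vari\'et\'es de Borel}, Invent. Math. \textbf{39} (1977), 179--186.

\bibitem{FM} D.~Faenzi and L.~Manivel, \emph{On the derived category of the Cayley plane II}, Proc. Amer. Math. Soc. \textbf{143} (2015), 1057--1074.

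\bibitem{GLS} J.~Guo, Z.~Lu and E.~Sharpe, \emph{Quantum sheaf cohomology on Grassmannians}, Comm. Math. Phys. \textbf{352} (2017), 135--184.

\bibitem{Ka} M.~M.~Kapranov, \emph{On the derived categories of coherent sheaves on some homogeneous spaces}, Invent. Math. \textbf{92} (1988), 479--508.

\bibitem{K07} A.~Kuznetsov, \emph{Homological projective duality}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{105} (2007), 157--220.

\bibitem{KuPo} A.~Kuznetsov and A.~Polishchuk, \emph{Exceptional collections on isotropic Grassmannians}, J. Eur. Math. Soc. \textbf{18} (2016), 507--574.

\bibitem{KS21} A.~Kuznetsov and M.~Smirnov, \emph{Residual categories for (co)adjoint Grassmannians in classical types}, Compos. Math. \textbf{157} (2021), 1172--1206.

\bibitem{SvdK} A.~Samokhin and W.~van der Kallen, \emph{Highest weight category structures on $\mathrm{rep}(B)$ and full exceptional collections on generalized flag varieties over $\mathbb{Z}$}, arXiv:2407.13653.

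\bibitem{Sm} M.~N.~Smirnov, \emph{On the derived category of the adjoint Grassmannian of type F}, arXiv preprint, first version July 2021.

\bibitem{VX} K.~Vilonen and T.~Xue, \emph{The null-cone and cohomology of vector bundles on flag varieties}, Represent. Theory \textbf{20} (2016), 482--498.

\end{thebibliography}

\end{document}
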